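\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\sea}{\mathfrak{C}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\LS}{\operatorname{LS}}

\title[A short proof of the uniqueness of forking]{A short proof of the uniqueness of forking in superstable abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vasey proved that in a $\mu$-superstable abstract elementary class, $\mu$-nonforking extensions of types over limit models are unique. His proof builds a tree of $2^\mu$ types. We give a short direct proof: two nonforking extensions of the same type embed into each other, and iterating one automorphism $\omega$ times then shows that they do not split over a common base. Limit models play no role, so the result holds for all models of cardinality $\mu$.
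\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A forking calculus for an abstract elementary class (AEC) often has to be extracted from splitting, and one must then check that nonforking extensions are unique. Vasey \cite{uq} did this under a local superstability hypothesis. The purpose of this note is to give a simpler proof of his theorem.

Let $\K$ be an AEC, let $\mu \ge \LS(\K)$, and let $M \lea N$ be in $\K_\mu$. Following \cite[3.8]{ss-tame}, a Galois type $p \in \gS(N)$ \emph{does not $\mu$-fork over $M$} if $M$ is universal over some $M_0 \in \K_\mu$ over which $p$ does not $\mu$-split. We call $M_0$ a \emph{witness}. Full definitions are in Section \ref{main-sec}. The motivating case is that of a categorical class:

\begin{cor}\label{categ-cor}
Suppose that $\K$ has amalgamation and no maximal models, and is categorical in some $\lambda > \mu$. Let $M \lea N$ be in $\K_\mu$. Then every type over $M$ has at most one extension to $N$ that does not $\mu$-fork over $M$.
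\end{cor}

Categoricity matters here only because it implies \emph{$\mu$-superstability} (Definition \ref{ss-def}). The local statement is:

\medskip
\noindent\textbf{Theorem \ref{main-thm}.}
Assume that $\K$ is $\mu$-superstable, and let $M \lea N$ be in $\K_\mu$. If $p, q \in \gS(N)$ do not $\mu$-fork over $M$ and $p \rest M = q \rest M$, then $p = q$.
\medskip

Vasey's theorem \cite[2.16]{uq} is the case where $M$ and $N$ are limit models. When $p$ and $q$ have a common witness, the conclusion is an earlier and easy result, known as weak uniqueness \cite[I.4.12]{vandieren}. The difficulty is that the two given witnesses may be unrelated.

Vasey deals with this by defining a hierarchy of ``bad'' types, generated by the failures of uniqueness. He shows that each bad type has two distinct bad extensions, using the extension property and a conjugation property that rests on the uniqueness of limit models of a given length. He handles limit stages with direct limits and Fodor's lemma. The outcome is a tree of height $\mu$ whose branches contradict stability. Later work quotes the theorem from \cite{uq} (see for example \cite[2.4]{spectrum}) or adapts the tree \cite[\S4]{leung}. We know of no earlier proof that avoids it.

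We instead construct a common witness. Copying $N$ into $M$ over a witness for $p$ embeds $p$ into $q$. Copying $N$ into $M$ over a witness for $q$ embeds $q$ into $p$. The composite embeds $q$ into itself, and superstability forces $q$ not to split over the image (Lemma \ref{self-lem}). The first copy of $N$ contains this image as well as the witness for $p$, and it turns out to be a witness for both types. None of the tools listed in the previous paragraph is needed. Apart from the monster model, the only result that the proof quotes is the existence of universal extensions.

Two ideas behind the argument are borrowed. Copying a model into $M$ over a witness is the usual way of proving weak uniqueness, and it also underlies the conjugation property of \cite[2.7]{uq} (see \cite[III.1.21]{shelahbook} for good frames). Lemma \ref{self-lem} can be seen as a converse to that property. The lemma is also an analog of a first-order fact of Lascar and Poizat \cite{lp}: in a stable theory, an extension of a type from one model to another is nonforking if the two types have the same class in the fundamental order.

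Corollary \ref{categ-cor} follows at once from the theorem:

\begin{proof}[Proof of Corollary \ref{categ-cor}]
The hypotheses imply that $\K$ is $\mu$-superstable, by the theorem of Shelah and Villaveces \cite[2.2.1]{shvi} (see \cite{bgvv} for a complete proof). Apply Theorem \ref{main-thm}.
\end{proof}

We end the note by deducing that forking is transitive over arbitrary models in $\K_\mu$. Our method does not settle the question, raised in \cite{uq}, of whether stability in $\mu$ can replace superstability. See \cite{leung} and the introduction of \cite{bema} for discussion of the strictly stable case.

\section{The main theorem}\label{main-sec}

We use the standard language of AECs, as in \cite{baldwin}. Fix an AEC $\K$ and a cardinal $\mu \ge \LS(\K)$. All embeddings are $\K$-embeddings, and $f : N \xrightarrow[M]{} N'$ means that the embedding $f$ fixes $M$ pointwise.

Let $M \lea N$ be in $\K_\mu$. The model $N$ is \emph{universal over $M$} if every extension of $M$ in $\K_\mu$ embeds into $N$ over $M$. A type $p \in \gS(N)$ \emph{does not $\mu$-split over $M$} \cite[3.2]{sh394} if $f(p \rest N_1) = p \rest N_2$ whenever $M \lea N_\ell \lea N$ for $\ell = 1,2$ and $f : N_1 \cong_M N_2$.

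\begin{defin}[As in {\cite[2.1]{uq}}]\label{ss-def}
The class $\K$ is \emph{$\mu$-superstable} if the following hold.
\begin{enumerate}
\item $\K_\mu$ is nonempty and has amalgamation, joint embedding, and no maximal models.
\item $|\gS(M)| \le \mu$ for every $M \in \K_\mu$.
\item\label{chains} Let $\delta < \mu^+$ be a limit ordinal and let $\seq{N_i : i \le \delta}$ be an increasing continuous chain in $\K_\mu$ with each $N_{i+1}$ universal over $N_i$. Then for each $p \in \gS(N_\delta)$ there is $i < \delta$ such that $p$ does not $\mu$-split over $N_i$.
\end{enumerate}
\end{defin}

\emph{Throughout this section, $\K$ is $\mu$-superstable.} Amalgamation and stability in $\mu$ give:

\begin{fact}[{\cite[II.1.16]{shelahbook}}]\label{univ-fact}
For every $N \in \K_\mu$, some $N' \in \K_\mu$ is universal over $N$.
\end{fact}

As in \cite{uq}, we work in a universal, model-homogeneous $\sea \in \K_{\mu^+}$. A \emph{model} will be a $\lea$-substructure of $\sea$ of cardinality $\mu$. Isomorphisms between models extend to automorphisms of $\sea$, and the type $\gtp(a/N)$ is the orbit of $a$ under the automorphisms that fix $N$ pointwise. If $p = \gtp(a/N)$ and $f : N \to \sea$ is an embedding, then $f(p) = \gtp(F(a)/f[N])$ for any automorphism $F$ extending $f$. The map $p \mapsto f(p)$ is injective and respects restriction and composition.

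\begin{defin}[{\cite[3.8]{ss-tame}}]
Let $M \lea N$ be models. A type $p \in \gS(N)$ \emph{does not $\mu$-fork over $M$} if there is a model $M_0 \lea M$, called a \emph{witness}, such that $M$ is universal over $M_0$ and $p$ does not $\mu$-split over $M_0$.
\end{defin}

We now drop $\mu$ from ``$\mu$-split'' and ``$\mu$-fork''. Splitting and universality are invariant under automorphisms of $\sea$. We will also use three immediate consequences of the definitions.

\begin{remark}\label{basic}
Let $M_0 \lea M_1 \lea M_2 \lea N$ be models and let $p \in \gS(N)$.
\begin{enumerate}
\item\label{mon-univ} If $M_2$ is universal over $M_1$, then $N$ is universal over $M_0$. (Amalgamate a given extension of $M_0$ with $M_1$, and embed the amalgam into $M_2$ over $M_1$.)
\item\label{mon-split} If $p$ does not split over $M_0$, then $p \rest M_2$ does not split over $M_1$.
\item\label{copy} If $p$ does not split over $M_0$ and $f : N \xrightarrow[M_0]{} N$, then $f(p) = p \rest f[N]$. (Take $N_1 = N$ and $N_2 = f[N]$ in the definition.)
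\end{enumerate}
\end{remark}

The following lemma is the only place where Definition \ref{ss-def}(\ref{chains}) is used, and only the case $\delta = \omega$ is needed.

\begin{lem}\label{self-lem}
Let $N$ be a model, let $q \in \gS(N)$, and let $f : N \to N$ be an embedding such that $N$ is universal over $f[N]$. If $f(q) = q \rest f[N]$, then $q$ does not split over $f[N]$.
\end{lem}
\begin{proof}
Let $a$ realize $q$. Any automorphism of $\sea$ extending $f$ sends $a$ to a realization of $f(q) = \gtp(a/f[N])$. Following it by a suitable automorphism fixing $f[N]$ pointwise, we get an automorphism $F$ that extends $f$ and fixes $a$.

For $i < \omega$, put $N_i := F^{-i}[N]$. Then
\[
F^{i+1} \text{ sends } (N_i, N_{i+1}, a) \text{ to } (f[N], N, a).
\]
In particular $N_i \lea N_{i+1}$ and $N_{i+1}$ is universal over $N_i$. Let $N_\omega := \bigcup_{i < \omega} N_i$. By superstability, there is $i < \omega$ such that $\gtp(a/N_\omega)$ does not split over $N_i$. Hence $\gtp(a/N_{i+1})$ does not split over $N_i$. Applying $F^{i+1}$, we see that $q = \gtp(a/N)$ does not split over $f[N]$.
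\end{proof}

\begin{thm}[Uniqueness of forking]\label{main-thm}
Assume that $\K$ is $\mu$-superstable, and let $M \lea N$ be in $\K_\mu$. If $p, q \in \gS(N)$ do not fork over $M$ and $p \rest M = q \rest M$, then $p = q$.
\end{thm}
\begin{proof}
Let $M_p$ and $M_q$ be witnesses for $p$ and $q$. Since $M$ is universal over both, there are embeddings
\[
g : N \xrightarrow[M_p]{} M \qquad \text{and} \qquad h : N \xrightarrow[M_q]{} M.
\]
We choose $g$ so that $M$ is universal over $g[N]$. To do so, take $N'$ universal over $N$ (Fact \ref{univ-fact}), embed $N'$ into $M$ over $M_p$, and restrict to $N$.

By Remark \ref{basic}(\ref{copy}), and because $p$ and $q$ agree on $M$,
\[
g(p) = p \rest g[N] = q \rest g[N] \qquad \text{and} \qquad h(q) = q \rest h[N] = p \rest h[N].
\]
So $f := g \circ h : N \to N$ satisfies
\[
f(q) = g(p \rest h[N]) = g(p) \rest f[N] = q \rest f[N].
\]
Moreover $f[N] \lea g[N] \lea M \lea N$, so $N$ is universal over $f[N]$ by Remark \ref{basic}(\ref{mon-univ}). By Lemma \ref{self-lem}, $q$ does not split over $f[N]$. Both $f[N]$ and $M_p$ are $\lea$-substructures of $g[N]$, so by Remark \ref{basic}(\ref{mon-split}) neither $q$ nor $p$ splits over $g[N]$.

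Thus $g[N]$ is a common witness, and the usual weak uniqueness argument applies. Take $e : N \xrightarrow[{g[N]}]{} M$. By Remark \ref{basic}(\ref{copy}) again,
\[
e(p) = p \rest e[N] = q \rest e[N] = e(q),
\]
and therefore $p = q$.
\end{proof}

\subsection{Forking is transitive over all models}

Uniqueness combines in the standard way with the extension property of nonsplitting. Part (\ref{wit}) below is the step that Vasey uses, over limit models, to identify the different forms of symmetry \cite[2.18]{uq}. Theorem \ref{main-thm} makes it available over every model.

\begin{fact}[{\cite[I.4.10]{vandieren}}]\label{ext-fact}
Let $M_0 \lea M \lea N$ be models with $M$ universal over $M_0$. Every type over $M$ that does not split over $M_0$ has an extension to $N$ that does not split over $M_0$.
\end{fact}

\begin{cor}
Let $M_0 \lea M \lea N$ be models, and suppose that $p \in \gS(N)$ does not fork over $M$.
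\begin{enumerate}
\item\label{wit} If $M$ is universal over $M_0$ and $p \rest M$ does not split over $M_0$, then $p$ does not split over $M_0$.
\item\label{trans} If $p \rest M$ does not fork over $M_0$, then $p$ does not fork over $M_0$.
\end{enumerate}
\end{cor}
\begin{proof}
For (\ref{wit}), use Fact \ref{ext-fact} to extend $p \rest M$ to some $q \in \gS(N)$ that does not split over $M_0$. Then $q$ does not fork over $M$, so $p = q$ by Theorem \ref{main-thm}.

For (\ref{trans}), let $M_0'$ witness that $p \rest M$ does not fork over $M_0$. Then $M$ is universal over $M_0'$, so $p$ does not split over $M_0'$ by (\ref{wit}). Hence $M_0'$ witnesses that $p$ does not fork over $M_0$.
\end{proof}

\end{document}
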